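# The Oka Principle for Stem Functions, and Automorphisms of Slice Regular Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Oka principle of Gromov and Forstnerič for maps commuting with antiholomorphic involutions. It holds with parameters, approximation and interpolation, and needs no hypothesis on the involutions. We also prove such a principle for orbits of arbitrary linear group actions. It follows that, over any finite-dimensional real algebra and in any number of variables, holomorphic stem functions which are smoothly equivalent are holomorphically equivalent.

## 1. Introduction

Let $\mathbb A$ be the algebra of quaternions or octonions, or a Clifford algebra. Slice regular functions were introduced by Gentili and Struppa [GS]. In the approach of Ghiloni and Perotti [GP], those with values in $\mathbb A$ correspond to holomorphic *stem functions*
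$$F:D\to\mathbb A_{\mathbb C}=\mathbb A\otimes_{\mathbb R}\mathbb C,\qquad F(\bar z)=\overline{F(z)},$$
where $D\subset\mathbb C$ is invariant under conjugation. The same definition is used for $D\subset\mathbb C^n$ in [RY].

Bisi and Winkelmann [BW] consider two octonionic stem functions $F,H$ of one variable which do not take all their values in the center. They show that trace, norm and central divisor agree exactly when $F=\phi(H)$ for a holomorphic map $\phi:D\to\operatorname{Aut}(\mathbb O_{\mathbb C})$. They first construct a continuous $\phi$ and then apply the Oka principle.

Such a map $\phi$ acts on the algebra of slice regular functions only if it satisfies the stem condition itself (compare [AB]). The Oka principle does not preserve this condition, and one cannot restore it by averaging, because the target is not linear. The same difficulty arises in other nonlinear problems about slice regular functions. So we are led to ask:

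*Does Oka theory hold for maps satisfying the stem condition?*

We show that it does (Theorem 2.2). The source may be a Stein space of any dimension, and the target may be any Oka manifold, each with an arbitrary antiholomorphic involution.

Equivalence problems are singular where the isotropy groups jump, so they need a separate argument. Theorem 2.4 treats them for all linear group actions. In one variable the remaining topological obstruction can be analyzed. For the Clifford algebras $\mathbb R_m$ the outcome depends on $m$ modulo $8$ (Theorem 2.6).

The statements are in §2, preparations in §3, and the strategy in §4. The remaining sections contain the proofs.

**Remark (earlier work).** Without involutions, Theorem 2.2 is the Oka principle of Grauert, Gromov [Gr] and Forstnerič [F1], [F2], which we use. The equivariant Oka principles of [HK], [KLS1], [KLS2] concern groups acting holomorphically.

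For antiholomorphic involutions, the closest results we know have a one-dimensional source. Alarcón, Forstnerič and López [AFL] glue sprays symmetrically on Riemann surfaces with a fixed-point-free involution. Benoist and Wittenberg [BeW] study equivariant approximation of sections over real algebraic curves; see also [Wu]. Carleman approximation of maps to Oka manifolds, without equivariance, is studied in [Ch].

The proof of Theorem 2.4 adapts the method of Cartan [Ca] and Forster–Ramspott [FR]. For similarity of matrices without a reality condition, the result is due to Leiterer [Le], and the local-global principle in one variable to Guralnick [Gu].

## 2. Main theorems

Complex spaces are reduced and second countable. A *real structure* is an antiholomorphic involution, always denoted by $\sigma$. On $\mathbb C^N$ we use complex conjugation. The fixed locus in $X$ is $X_{\mathbb R}$. A set is *symmetric* if it is $\sigma$-invariant, and a map is *real* if it commutes with $\sigma$. Thus stem functions are the real maps $D\to\mathbb A_{\mathbb C}$. A *real Stein space* is a Stein space of finite embedding dimension with a real structure.

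Let $\pi:Z\to X$ be a holomorphic submersion, that is, locally a projection $U\times W\to U$ with $W\subset\mathbb C^k$ open. Fix a complete metric $d$ on $Z$. Let $X'\subset X$ be a closed subvariety and $(P,P_0)$ a pair of compact polyhedra.

A *family* of sections $f_p$, $p\in P$, is always jointly continuous. "Holomorphic near $K$" refers to a neighborhood of $K$ independent of all parameters. A family is *admissible* if every $f_p|_{X'}$ is holomorphic and $f_p$ is holomorphic for $p\in P_0$. An *admissible homotopy* of $f$ is a family $f_{p,s}$, $s\in[0,1]$, such that
$$f_{p,s}(x)=f_p(x)\quad\text{if } s=0,\text{ or } p\in P_0,\text{ or } x\in X'.$$
It is *small* on a set if $d(f_{p,s},f_p)$ is uniformly small there.

**Definition 2.1.** A submersion over a Stein space satisfies the *Oka principle* if the following holds for all $X',P,P_0$ and all holomorphically convex compact sets $K$. Every admissible family which is holomorphic near $K$ has admissible homotopies which are holomorphic near $K$, are arbitrarily small on $K$, and end with holomorphic sections.

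We say that $\pi$ is *Oka over* an open set $X_0\subset X$ if its pull-back to $U\times T$ satisfies the Oka principle for every Stein open set $U\Subset X_0$ and every polydisc $T$.

By [F1, Theorems 5.4.4 and 6.2.2], stratified holomorphic fiber bundles with Oka fibers and stratified subelliptic submersions are Oka over $X$. This includes the elliptic maps used in [BW]. The definition does not involve real structures.

**Theorem 2.2.** *Let $X$ be a real Stein space and $\pi:Z\to X$ a real holomorphic submersion which is Oka over $X\setminus X_{\mathbb R}$. Let $X'$ be a symmetric closed subvariety, $K$ a symmetric holomorphically convex compact set, and $\varepsilon$ a positive continuous function on $X$.*

*Then every admissible family of real sections $f_p$ which is holomorphic near $K$ has an admissible homotopy such that*

1. *all $f_{p,s}$ are real and holomorphic near $K$;*
2. *all $f_{p,1}$ are holomorphic on $X$;*
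3. *$d(f_{p,s}(x),f_p(x))<\varepsilon(x)$ for $x\in K\cup X_{\mathbb R}$.*

*In particular, the inclusion of the real holomorphic sections into the real continuous sections is a weak homotopy equivalence.*

**Corollary 2.3.** *Let $Y$ be a connected complex manifold with a real structure. The conclusion of Theorem 2.2 holds for maps from all real Stein spaces to $Y$ if and only if $Y$ is Oka. In this case every continuous map $\mathbb R^n\to Y_{\mathbb R}$ can be approximated, within any positive continuous error function, by real holomorphic maps $\mathbb C^n\to Y$.*

This applies to every real structure on a complex homogeneous manifold. By Theorem 1.13 of the preprint [ADGWX], which states that rationally connected projective manifolds are Oka, it also applies to all their real forms.

Now let $G$ be a complex Lie group with a real structure which is a group automorphism. Let $V$ be the complexification of a finite-dimensional real vector space, with a holomorphic linear $G$-action such that $G\times V\to V$ is real.

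**Theorem 2.4.** *Let $X$ be a real Stein space and let $F,H:X\to V$ be real holomorphic maps. Consider the equation $F=\phi\cdot H$ for maps $\phi$ with values in $G$. The following are equivalent:*

*(i) There is a real holomorphic solution on $X$.*

*(ii) There is a real continuous solution $\phi$ on $X$ such that each $\phi(x)$ is the value at $x$ of a germ of a holomorphic solution.*

*If $X$ is a manifold, they are also equivalent to:*

*(iii) There is a real solution of class $C^\infty$ on $X$.*

**Corollary 2.5.** *Let $\mathbb A$ be any finite-dimensional real algebra and $D\subset\mathbb C^n$ a symmetric domain of holomorphy. Two $k$-tuples of holomorphic stem functions are related by an automorphism of the algebra of holomorphic stem functions if and only if they are related by an automorphism of the algebra of smooth stem functions. Here automorphisms are taken to be linear over the scalar stem functions.*

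Call two holomorphic stem functions over an associative algebra *conjugate* if $Fu=uH$ for an invertible holomorphic stem function $u$. Call them *locally conjugate* if this equation has an invertible holomorphic solution near every point of $D$. Let $\mathbb R_m$ be the Clifford algebra with $m$ generators of square $-1$.

**Theorem 2.6.** *For $m\ge1$ the following are equivalent:*

*(i) On every symmetric domain $D\subset\mathbb C$, locally conjugate holomorphic stem functions over $\mathbb R_m$ are conjugate.*

*(ii) $m\equiv1,2,3,4$ or $5 \pmod 8$.*

The next example shows that the reality condition creates new obstructions.

**Example 2.7.** On $D=\mathbb C$ let
$$F=\begin{pmatrix}0&1-z\\1+z&0\end{pmatrix},\qquad H=\begin{pmatrix}0&1-z^2\\1&0\end{pmatrix}.$$
The solutions of $Fu=uH$ are the matrices with columns $v,Fv$. For $v=(a,b)^t$ we have
$$\det u=(1+z)a^2-(1-z)b^2.$$
The choice $a=1$, $b=i$ gives $\det u=2$, so there is a global invertible holomorphic solution. If $u$ is real and continuous, then $\det u$ is real on $[-1,1]$, nonpositive at $-1$ and nonnegative at $1$. So it has a zero.

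## 3. Preparations

### 3.1. Real functions

For a map $u$ put $u^*=\sigma\circ u\circ\sigma$. If the target is linear, we call $\frac12(u+u^*)$ the *symmetrization* of $u$. Every holomorphic function is of the form $u'+iu''$ with $u',u''$ real and holomorphic. The same holds for sections of coherent sheaves with a compatible real structure. So Cartan's Theorem A yields real generators.

Applying this to the components of an embedding, we may assume that $X$ is a symmetric closed subvariety of $\mathbb C^N$. We may add finitely many real holomorphic functions as further coordinates whenever we wish.

The next lemma is related to the polynomial convexity results of Smirnov and Chirka [SC].

**Lemma 3.1.** *Let $K\subset X$ be symmetric, compact and holomorphically convex.*

*(a) For every compact $S\subset X_{\mathbb R}\setminus K$ and $R>0$ there is a real holomorphic function $h$ with $|h|<1$ on $K$ and $h>R$ on $S$.*

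*(b) Let $L$ be compact and $U$ an open set containing $K\cup(L\cap X_{\mathbb R})$. There are real holomorphic functions $h_1,\dots,h_m$ with $|h_j|<1$ on $K$ and*
$$L\cap\{|\operatorname{Im}h_1|\le1,\dots,|\operatorname{Im}h_m|\le1\}\subset U.$$

*Proof.* For $x\notin K$ the set $K\cup\{x,\sigma x\}$ is holomorphically convex. The Oka–Weil theorem and symmetrization give a real holomorphic function of modulus less than $1$ on $K$, whose value at $x$ is close to $2$ if $x\in X_{\mathbb R}$, and close to $2i$ otherwise. Compactness of $L\setminus U$ gives (b). For (a), take a finite sum of high even powers of such functions. ∎

### 3.2. Blocks and cuts

Let $\ell_1,\dots,\ell_{2N}$ be the functions $\operatorname{Re}z_j$ and $|\operatorname{Im}z_j|$. A *block* is a set
$$Q=X\cap\tilde Q,\qquad \tilde Q=\{z\in\mathbb C^N:\ell_\nu(z)\in I_\nu\text{ for all }\nu\},$$
where each $I_\nu$ is a compact interval in the range of $\ell_\nu$, possibly a point. The set $\tilde Q$ is a product of plane sets, each consisting of one or two rectangles. So blocks are symmetric and holomorphically convex.

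Replacing each $I_\nu$ by its open $\delta$-neighborhood defines Stein open sets $\tilde Q^\delta$ and $Q^\delta=X\cap\tilde Q^\delta$. The $Q^\delta$ form a neighborhood basis of $Q$.

A *cut* of $Q$ at $\ell_\nu=e$, where $e\in I_\nu$, consists of the blocks
$$A=Q\cap\{\ell_\nu\le e\},\qquad B=Q\cap\{\ell_\nu\ge e\},\qquad C=A\cap B.$$
The cut is *imaginary* if $\ell_\nu=|\operatorname{Im}z_j|$ and $e>0$. Given $\delta$, we write $\hat C$ for the block defined by the closed $2\delta$-neighborhoods of the intervals of $C$. Thus $C^{2\delta}\subset\hat C\subset C^{3\delta}$.

### 3.3. A splitting lemma

This is a real version of the splitting lemmas of [F1, Chapter 5] and [St]. Polydiscs are open and centered at $0$.

**Lemma 3.2.** *Fix a cut, $\delta>0$, a polydisc $T\subset\mathbb C^r$ and a $\sigma$-invariant coherent subsheaf $\mathcal L\subset\mathcal O_X^r$. Consider bounded real holomorphic maps $c:C^{2\delta}\times T\to\mathbb C^r$ such that $c(\cdot,\tau)\in\mathcal L(C^{2\delta})$ for every $\tau\in\mathcal L(C^{2\delta})$ with values in $T$.*

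*If the supremum norm $\|c\|$ is small enough, there are real sections $a\in\mathcal L(A^\delta)$ and $b\in\mathcal L(B^\delta)$ with*
$$a=b+c(\cdot,b)\quad\text{on }C^\delta .$$
*They depend continuously on $c$, and their supremum norms are $O(\|c\|)$.*

*Proof.* We first solve the linear problem in $\mathbb C^N$. Let $w$ be the coordinate involved in $\ell_\nu$, and $z'$ the other coordinates. Choose a smooth function $\chi$ of $\ell_\nu$ which is $0$ for $\ell_\nu\le e+\delta/3$ and $1$ for $\ell_\nu\ge e+2\delta/3$. For $\gamma\in H^\infty(\tilde C^\delta)$ put
$$u(w,z')=\frac1\pi\int\frac{\gamma(\zeta,z')\,\partial_{\bar\zeta}\chi(\zeta)}{w-\zeta}\,d\mathrm{Area}(\zeta),$$
the integral being over the $w$-factor of $\tilde C^\delta$. Then
$$S_A\gamma=\chi\gamma-u,\qquad S_B\gamma=(\chi-1)\gamma-u$$
define bounded operators to $H^\infty(\tilde A^\delta)$ and $H^\infty(\tilde B^\delta)$. They commute with $*$, and $S_A\gamma-S_B\gamma=\gamma$.

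Choose real global sections $\xi_1,\dots,\xi_m$ generating $\mathcal L$ over $\hat C$, and write $v\cdot\xi=\sum v_k\xi_k$. By Theorem B, $v\mapsto v\cdot\xi$ is a surjection of Fréchet spaces $\mathcal O(\tilde C^{2\delta})^m\to\mathcal L(C^{2\delta})$. For a bounded section $\tau\in\mathcal L(C^{2\delta})$, let $\Lambda\tau$ be its lift of least $L^2$-norm on $\tilde C^{3\delta/2}$. The map $\Lambda$ is linear and commutes with $*$. By the open mapping theorem it is bounded as an operator to $H^\infty(\tilde C^\delta)^m$.

For $v$ in a small ball of $\mathbb C^m$ put $\tilde c(\cdot,v)=\Lambda\big(c(\cdot,v\cdot\xi)\big)$. This map is real, holomorphic and of size $O(\|c\|)$. By the Cauchy estimates,
$$\gamma\mapsto\tilde c(\cdot,S_B\gamma)$$
is a contraction of a small ball in the real part of $H^\infty(\tilde C^\delta)^m$, provided $\|c\|$ is small. Its fixed point $\gamma$ is continuous in $c$ and of size $O(\|c\|)$. Take $a=(S_A\gamma)\cdot\xi$ and $b=(S_B\gamma)\cdot\xi$. ∎

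## 4. Strategy

For Theorem 2.2 we must pass from a section holomorphic near $K$ to one holomorphic near a larger compact set $L$. The usual proof attaches small convex pieces and uses the Oka property on each. On a piece meeting $X_{\mathbb R}$ this would require a symmetric approximation theorem, which is what we want to prove.

We therefore treat the whole real locus first. On a *thin* neighborhood of $K\cup(L\cap X_{\mathbb R})$ only linear approximation is needed (§6).

By Lemma 3.1(b), this neighborhood contains a set cut out of $L$ by inequalities $|\operatorname{Im}h_j|\le1$ *alone*. We drop these inequalities one at a time. Each step attaches two disjoint pieces, where $\operatorname{Im}h_j\ge1$ and $\operatorname{Im}h_j\le-1$, and $\sigma$ exchanges them. We apply the ordinary Oka principle on the first piece, reflect the result to the second, and glue by Lemma 3.2 (§5).

In Theorem 2.4 there is no submersion. We use the exponential map of $G$ and apply Lemma 3.2 to the sheaf of infinitesimal stabilizers. The argument is an induction over blocks, starting from points (§7, §8).

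## 5. Sprays and gluing

In this section and the next, $\pi$, $X'$, $P$, $P_0$ are as in Theorem 2.2, and $f$ is a real admissible family. Here we fix a cut $Q=A\cup B$ and assume that $f$ is holomorphic near $A$.

**Lemma 5.1.** *For some $r$, all small $\delta>0$ and all small polydiscs $T\subset\mathbb C^r$, there is a real family $\hat f_p(x,t)\in\pi^{-1}(x)$, defined on $Q^{3\delta}\times2T$, with the following properties.*

*(a) We have $\hat f_p(x,0)=f_p(x)$. The family is holomorphic in $t$, holomorphic on $A^{3\delta}\times2T$, and admissible with respect to $X'\times2T$ and $P_0$.*

*(b) If $x\in\hat C$, $t\in\overline T$, and $z\in\pi^{-1}(x)$ is close to $\hat f_p(x,t)$, then*
$$z=\hat f_p\big(x,t+\kappa_p(z,t)\big).$$
*Here $\kappa$ is real, continuous, holomorphic in $(z,t)$, and zero for $z=\hat f_p(x,t)$.*

*Proof.* For $q\in P$ the set $f_q(A\cup X')$ has a Stein neighborhood in $Z$, by [F2, Theorem 2.1 and the proof of Proposition 4.1]. For $q\in P_0$ the same holds for $f_q(X)$. Intersecting with the conjugate makes these neighborhoods symmetric.

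Put $S_q=Q$ for $q\in P_0$, and $S_q=A\cup(X'\cap Q)$ otherwise. By Theorems A and B and symmetrization, on a smaller symmetric Stein neighborhood $\Omega_q$ of $f_q(S_q)$ there are finitely many real holomorphic vertical vector fields $V_{qk}$ and vertical $1$-forms $\omega_{qk}$ with
$$\sum_k\omega_{qk}(v)V_{qk}=v\quad\text{for all vertical tangent vectors }v.$$
Choose a compact neighborhood $P_q$ of $q$, disjoint from $P_0$ if $q\notin P_0$. Choose also a symmetric compactly supported cutoff function $\theta_q$, equal to $1$ near $S_q$. We can arrange that $f(P_q\times\operatorname{supp}\theta_q)\subset\Omega_q$.

Take finitely many $q$ and continuous real-valued functions $\chi_q$, supported in $P_q$, with $\sum\chi_q^2=1$. For small $t=(t_{qk})$, let $\hat f_p(x,t)$ be the image of $f_p(x)$ under the time-one flow of
$$\sum_{q,k}\chi_q(p)\,\theta_q(x)\,t_{qk}V_{qk}.$$
All $\theta_q$ equal $1$ near $A\cup(X'\cap Q)$. For $p\in P_0$, those which contribute equal $1$ near $Q$. This gives (a).

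For $x$ near $A$, the map $Rv=(\chi_q(p)\,\omega_{qk}(v))_{q,k}$ is a right inverse of $\partial_t\hat f_p(x,0)$. Hence $v\mapsto\hat f_p(x,t+Rv)$ is biholomorphic near $v=0$, uniformly for small $t$. Solve $z=\hat f_p(x,t+Rv)$ for $v$ and put $\kappa=Rv$. Uniqueness of $v$ shows that $\kappa$ is real. ∎

**Lemma 5.2.** *Let $W\subset B^{3\delta}$ be a symmetric open set containing $\hat C$. Let $g_{p,s}$ be a real admissible homotopy of $\hat f$ over $W\times\overline T$. Assume that it is holomorphic on $C^{2\delta}\times T$, and that $g_{p,1}$ is holomorphic on $W\times T$.*

*If $g$ is small enough on $\hat C\times\overline T$, there is a real admissible homotopy of $f$ of the form*
$$f_{p,s}(x)=\begin{cases}\hat f_p(x,a_{p,s}(x)),&x\in A^\delta,\\ g_{p,s}(x,b_{p,s}(x)),&x\in B^\delta\cap W.\end{cases}$$
*It is holomorphic on $A^\delta$ and ends with holomorphic sections. The maps $a,b$ tend uniformly to $0$ with the size of the homotopy $g$ on $\hat C\times\overline T$. These bounds do not depend on $W$.*

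*Proof.* Put $c_{p,s}(x,t)=\kappa_p(g_{p,s}(x,t),t)$. This map is small, real and holomorphic on $C^{2\delta}\times T$. It vanishes if $s=0$, $p\in P_0$ or $x\in X'$.

Apply Lemma 3.2 to the sheaf of maps to $\mathbb C^r$ vanishing on $X'$. The resulting $a,b$ vanish in the same three cases. On $C^\delta$ we have
$$g(x,b)=\hat f(x,b+c(x,b))=\hat f(x,a),$$
so the two formulas agree. ∎

**Proposition 5.3.** *If the cut is imaginary, then $f$ has real admissible homotopies near $Q$ which are holomorphic near $A$, are arbitrarily small on $A$, and end with holomorphic sections.*

*Proof.* Choose $3\delta<e$. Then $B^{3\delta}$ is the disjoint union of
$$U=B^{3\delta}\cap\{\operatorname{Im}z_j>0\}$$
and $\sigma U$. The set $U$ is Stein and relatively compact in $X\setminus X_{\mathbb R}$.

Apply the Oka principle to $\hat f$ over $U\times2T$, with the subvariety $(X'\cap U)\times2T$ and the holomorphically convex compact set $(\hat C\cap U)\times\overline T$. Extend the resulting homotopy $g$ to $\sigma U\times2T$ by
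$$g_{p,s}(x,t)=\sigma\, g_{p,s}(\sigma x,\bar t).$$
Since $\hat f$ is real, Lemma 5.2 applies with $W=B^{3\delta}$. ∎

## 6. Approximation near the real locus

**Lemma 6.1.** *Every compact set $E\subset Z_{\mathbb R}$ has a symmetric open neighborhood $\Omega$ with the following property. There are a real holomorphic map $\iota:\Omega\to\mathbb C^m$, and a real holomorphic map $\varrho$ from a neighborhood of $(\pi,\iota)(\Omega)$ in $X\times\mathbb C^m$ to $Z$, such that*
$$\pi\varrho(x,w)=x,\qquad\varrho(\pi z,\iota z)=z.$$

*Proof.* We first recall Grauert's construction of a Stein neighborhood. Cover $E$ by finitely many real local embeddings $\zeta_\alpha$. Choose smooth cutoff functions $\chi_\alpha\ge0$ whose sum is positive on $E$. The function
$$\psi=\sum\chi_\alpha|\operatorname{Im}\zeta_\alpha|^2$$
vanishes on $E$ and has Levi form $\frac12\sum\chi_\alpha|d\zeta_\alpha|^2$ there. So it is strictly plurisubharmonic on a neighborhood of $E$.

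Let $\chi\ge0$ be smooth, positive on $E$, and compactly supported in that neighborhood. For small $\eta>0$ the set $\{\psi<\eta\chi\}$ has the strictly plurisubharmonic exhaustion $-\log(\eta\chi-\psi)$. It is therefore Stein, and so is its intersection with its conjugate.

On this intersection choose a real holomorphic map $\iota$ which is an embedding near $E$. Let $\nu_z$ be the orthogonal complement, for the quadratic form $\sum w_k^2$, of the image under $d\iota$ of the vertical tangent space at $z$. For $z\in E$ this image is the complexification of a real subspace, so $\nu_z$ is complementary to it.

Hence $\nu$ is a holomorphic vector bundle near $E$. The real map $\nu\to X\times\mathbb C^m$ given by $(z,w)\mapsto(\pi z,\iota z+w)$ is injective on $E\times\{0\}$ and locally biholomorphic there. It is thus biholomorphic on a symmetric neighborhood of $E\times\{0\}$. Let $\varrho$ be its inverse followed by the projection to $Z$. ∎

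**Lemma 6.2.** *Let $Y\subset X$ be a symmetric Stein open set, $J\subset Y$ a symmetric $\mathcal O(Y)$-convex compact set, and $M\subset Y_{\mathbb R}$ compact. Let $u_p$ be a real family of functions on $Y\times2T$, admissible with respect to $X'\times2T$ and $P_0$. Assume that it is holomorphic in $t$, and holomorphic in $(x,t)$ for $x$ near $J$.*

*Then $u$ can be approximated uniformly on $P\times(J\cup M)\times\overline T$ by real holomorphic families $v_p$ on $Y\times2T$, with $v=u$ whenever $p\in P_0$ or $x\in X'$.*

*Proof.* We may ignore reality and symmetrize at the end. Restriction from $Y\times2T$ to $(X'\cap Y)\times2T$ is a surjection of Fréchet spaces of holomorphic functions. By Michael's selection theorem there is a holomorphic family equal to $u$ for $p\in P_0$ and for $x\in X'$. Subtracting it, we may assume that $u$ vanishes in these cases.

Truncate the Taylor series in $t$, and use a partition of unity on $P$, with the approximant $0$ near $P_0$. This reduces the problem to a single continuous function $u(x)$ which is holomorphic near $J$ and vanishes on $X'$.

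Let $\varphi_1,\dots,\varphi_l\in\mathcal O(Y)$ generate the ideal of $X'$ near $J\cup M$ and vanish on $X'\cap Y$. Near $J$ we have $u=\sum\varphi_ku_k$ with holomorphic $u_k$. On $M$, the function $u$ is the uniform limit of
$$\sum_k\varphi_k\,\frac{\bar\varphi_k u}{|\varphi|^2+\eta}\qquad(\eta\to0).$$
Combining the coefficients by a cutoff function reduces us to the case $X'=\emptyset$.

By the Oka–Weil theorem on a neighborhood of $J$, and another cutoff, we may further assume that $u=0$ near $J$. Lemma 3.1(a), applied to $Y$, gives a real holomorphic $h$ with $|h|<1$ on $J$ and $h>R$ on $M\cap\operatorname{supp}u$. Put $\zeta=(z_1,\dots,z_N,h)$.

Extend $u\circ\zeta^{-1}$ from $\zeta(M)$ to a continuous function $\tilde u$ on $\mathbb R^{N+1}$ with compact support in $\{y_{N+1}>R\}$. As $\lambda\to\infty$, the holomorphic functions
$$(\lambda/\pi)^{(N+1)/2}\int\tilde u(y)\,e^{-\lambda\sum(\zeta_j-y_j)^2}\,dy$$
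converge uniformly to $u$ on $M$. On $J$ they converge uniformly to $0$ if $R$ is large. Indeed, for $y\in\operatorname{supp}\tilde u$ we have on $J$
$$\operatorname{Re}\sum(\zeta_j-y_j)^2\ge(R-1)^2-1-\max_J|z|^2>0.\qquad∎$$

**Proposition 6.3.** *Let $K$ be symmetric, compact and holomorphically convex. Let $L\supset K$ be a block and $M=L\cap X_{\mathbb R}$. If $f$ is holomorphic near $K$, then $f$ has real admissible homotopies near $K\cup M$ which are holomorphic near $K$, are arbitrarily small on $K\cup M$, and end with holomorphic sections.*

*Proof.* Let $f$ be holomorphic on the open set $U\supset K$. Apply Lemma 6.1 to $E=f(P\times M)$, and choose an open set $U'\supset M$ with $f(P\times U')\subset\Omega$. Choose a real holomorphic $h$ with $|h|<1$ on $K$ and $h>3$ on $M\setminus U$. The open set
$$\big(U\cup\{\operatorname{Re}h>2\}\big)\cap\big(U'\cup\{\operatorname{Re}h<2\}\big)$$
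contains $K\cup M$. By Lemma 3.1(b) it contains a set
$$Q=L\cap\{|\operatorname{Im}h_j|\le1\text{ for all }j\}\supset K\cup M.$$
Add $h$ and the $h_j$ as coordinates, so that $Q$ is a block. Cut it at $\operatorname{Re}h=2$. Then $K\subset A\subset U$ and $B\subset U'$.

Take $\hat f$ from Lemma 5.1, with $\delta$ and $T$ so small that it maps $B^{3\delta}\times2T$ into $\Omega$. Apply Lemma 6.2 to the components of $u=\iota\circ\hat f$, with $Y=B^{3\delta}$, $J=\hat C$ and the real compact set $M\cap B$. For a close approximant $v$, the formula
$$g_{p,s}(x,t)=\varrho\big(x,(1-s)u_p(x,t)+s\,v_p(x,t)\big)$$
makes sense for $t\in\overline T$ and $x$ in a symmetric neighborhood $W$ of $\hat C\cup(M\cap B)$.

This homotopy satisfies the hypotheses of Lemma 5.2, and it is also small over $M\cap B$. The lemma gives the required homotopy near $A\cup(M\cap B)\supset K\cup M$. ∎

## 7. Local equivalence

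We turn to the setting of Theorem 2.4. A continuous solution is *tame* if each of its values is attained, at the same point, by a germ of a holomorphic solution. A *gauge* is a tame solution of $H=\gamma\cdot H$.

Gauges form a group. They act on the tame solutions of $F=\phi\cdot H$ by right multiplication, and $\phi^{-1}\phi'$ is a gauge for any two tame solutions $\phi,\phi'$.

Identify $\mathfrak g=\operatorname{Lie}G$ with $\mathbb C^r$ by a real basis. The sheaf
$$\mathcal L=\{\xi\in\mathcal O_X\otimes\mathfrak g:\ \xi\cdot H=0\}$$
is coherent and $\sigma$-invariant. The power series of the matrix logarithm shows that, for $g$ in a fixed neighborhood of $1$ and all $v\in V$, the equation $gv=v$ implies $(\log g)v=0$. Consequently:

**(L)** *If a gauge $\gamma$ is close to $1$, then $\gamma^s=\exp(s\log\gamma)$ is a gauge, and each $\log\gamma(x)$ is the value of a germ of $\mathcal L$. If $\gamma$ is also holomorphic, then $\log\gamma$ is a section of $\mathcal L$.*

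A *deformation* is a family of real gauges $\lambda_{p,s}$, $s\in[0,1]$, which equals $1$ if $s=0$ or $p\in P_0$.

Call a block $Q$ *good* if the following holds for every $F$ and every pair $(P,P_0)$. For each family $\phi_p$ of real tame solutions near $Q$ which is holomorphic for $p\in P_0$, there is a deformation $\lambda$ near $Q$ such that all $\phi_p\lambda_{p,1}$ are holomorphic.

**Lemma 7.1.** *Finite blocks are good.*

*Proof.* It suffices to treat one point $x$. If $x\ne\sigma x$, we work near $x$ without a reality condition and then reflect.

We construct a family $g_p$ of holomorphic solutions near $x$ with $g_p(x)=\phi_p(x)$ for all $p$, and $g_p=\phi_p$ for $p\in P_0$. Choose a linear right inverse $j$ of the evaluation map from $\mathcal L_x$ onto its image in $\mathfrak g$. If $g'_p$ is a family of holomorphic solutions with $g'_p(x)$ close to $\phi_p(x)$, then by (L)
$$g'_p\,\exp j\big(\log(g'_p(x)^{-1}\phi_p(x))\big)$$
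is a holomorphic solution with the correct value at $x$.

Near $P_0$, apply this to $g'_p=\phi_{\rho(p)}$, where $\rho$ retracts a neighborhood onto $P_0$. Near any other point of $P$, apply it to a constant family, which exists by tameness.

Two such local choices $g,g'$ agree at $x$. They can therefore be patched, on a smaller neighborhood of $x$, by the formula $g(g^{-1}g')^{\chi(p)}$, where $\chi$ is a cutoff function. Finitely many such patchings, made away from $P_0$, produce $g$.

If $x$ is real, replace $g$ by $g(g^{-1}g^*)^{1/2}$, which is real and has the same properties. Finally put $\lambda_{p,s}=(\phi_p^{-1}g_p)^s$. ∎

## 8. Equivalence over blocks

**Lemma 8.1.** *Let $C$ be a good block and $\gamma$ a deformation near $C$ with all $\gamma_{p,1}$ holomorphic. Then there are $\delta>0$ and a deformation $\eta$ on $X$ with $\eta_{p,1}=1$, such that $\gamma\eta$ is holomorphic near $\hat C$ for all $(p,s)$. Moreover, $\gamma\eta$ is a uniform limit on $\hat C$ of holomorphic deformations defined on $X$.*

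*Proof.* Apply goodness with $F=H$ to the family $\gamma$ and the pair
$$\big(P\times[0,1],\ (P\times\{0,1\})\cup(P_0\times[0,1])\big).$$
We obtain gauges $\mu_{p,s,u}$, $u\in[0,1]$. Put $\eta_{p,s}(x)=\mu_{p,s,\theta(x)}(x)$, where $\theta$ is a symmetric cutoff function equal to $1$ near $C$, and extend by $1$. Then $\beta=\gamma\eta$ is holomorphic on some $C^{4\delta}$.

For large $m$, all factors in
$$\beta_{p,s}=\prod_{k=1}^m\beta_{p,(k-1)s/m}^{-1}\,\beta_{p,ks/m}$$
are close to $1$ on $C^{3\delta}$. By (L), their logarithms are families of real sections of $\mathcal L$, vanishing for $s=0$ and for $p\in P_0$.

Approximate these on $\hat C$ by global families with the same properties. This is possible by the Oka–Weil theorem for coherent sheaves, symmetrization, and a partition of unity in $(p,s)$. Then multiply the exponentials. ∎

**Proposition 8.2.** *Every block is good.*

*Proof.* We use induction on the number of intervals $I_\nu$ which are not points. If there are none, the block is finite and Lemma 7.1 applies.

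Otherwise choose such an interval. By induction every slice $Q\cap\{\ell_\nu=e\}$ is good. For a given family $\phi$, a deformation near a slice is defined near a thin slab of $Q$ around that slice. By compactness, $Q$ is a union of finitely many consecutive slabs, near each of which a suitable deformation exists.

It thus suffices to glue across a cut $A\cup B$ whose intersection $C$ is good. Let $\lambda$ and $\mu$ be the deformations near $A$ and near $B$. Then $\gamma=\lambda^{-1}\mu$ satisfies the hypothesis of Lemma 8.1. So there is a holomorphic deformation $\alpha$ on $X$ such that $\gamma'=\alpha^{-1}\gamma\eta$ is as close to $1$ on $\hat C$ as we wish, with $\delta$ fixed.

For a small fixed polydisc $T\subset\mathfrak g$ put
$$c(x,t)=\log\big(\gamma'(x)\exp t\big)-t.$$
By (L), Lemma 3.2 applies. It gives families of real sections $a,b$ of $\mathcal L$, vanishing for $s=0$ and for $p\in P_0$, with $\exp a=\gamma'\exp b$. Therefore
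$$\lambda\,\alpha\exp a=\mu\,\eta\exp b\quad\text{near }C.$$
The two sides define one deformation near $A\cup B$. Since $\eta_{p,1}=1$, its product with $\phi$ is holomorphic at $s=1$. ∎

## 9. Proof of the main theorems

*Proof of Theorem 2.2.* Enlarge $K$ to a symmetric holomorphically convex compact neighborhood near which $f$ is still holomorphic. It then suffices to keep the homotopy holomorphic on the interior of $K$.

Let $L\supset K$ be a block. We claim that $f$ has a real admissible homotopy on $X$ which is holomorphic near $K$, satisfies any prescribed bound of type (3), and ends with a family holomorphic near $L$.

First note that a real admissible homotopy near a symmetric compact set $S$ extends to $X$ by the formula $f_{p,s\theta(x)}(x)$. Here $\theta$ is a symmetric cutoff function equal to $1$ near $S$. If the homotopy satisfies a strict error bound on $S\cap X_{\mathbb R}$, and $\theta$ is supported close enough to $S$, the extension satisfies it on all of $X_{\mathbb R}$.

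By Proposition 6.3 we may thus assume that $f$ is holomorphic on an open set $U\supset K\cup(L\cap X_{\mathbb R})$. Choose $h_1,\dots,h_m$ by Lemma 3.1(b) and add them as coordinates. The sets
$$Q_k=L\cap\{|\operatorname{Im}h_j|\le1\text{ for }j>k\},\qquad 0\le k\le m,$$
are blocks with
$$K\cup(L\cap X_{\mathbb R})\subset Q_0\subset U,\qquad Q_m=L.$$
The block $Q_{k-1}$ is the part $A$ of the imaginary cut of $Q_k$ at $|\operatorname{Im}h_k|=1$. So $m$ applications of Proposition 5.3 prove the claim.

Now exhaust $X$ by compact sets $K=L_0\subset L_1\subset\cdots$, where for $j\ge1$ the set $L_j$ is a block containing $L_{j-1}$ in its interior. Apply the claim to each pair $(L_{j-1},L_j)$, with error less than $2^{-j-1}\min(\varepsilon,1)$ on $L_{j-1}\cup X_{\mathbb R}$.

Concatenate these homotopies on $[0,1)$. The result converges locally uniformly as $s\to1$, and the limit is real and holomorphic. This gives (1)–(3). For the last assertion take a ball for $P$ and its boundary for $P_0$. ∎

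*Proof of Corollary 2.3.* If $Y$ is Oka, apply Theorem 2.2 to $X\times Y\to X$. Conversely, take $X=\mathbb C^n\times\{i,-i\}$. Real maps on $X$ are arbitrary maps on one component. So the conclusion of the theorem gives approximation by entire maps on compact convex sets, which is the definition of an Oka manifold. Finally, a continuous map $f:\mathbb R^n\to Y_{\mathbb R}$ has the real continuous extension $z\mapsto f(\operatorname{Re}z)$. ∎

*Proof of Theorem 2.4.* Clearly (i) implies the other statements.

(ii) ⇒ (i). Let $P$ be a point and $P_0=\emptyset$. Exhaust $X$ by blocks $L_j$, each contained in the interior of the next. Proposition 8.2 gives deformations $\lambda^j$ near $L_j$ such that $\phi^j=\phi\lambda^j_1$ is holomorphic.

Apply Lemma 8.1 to $(\lambda^{j+1})^{-1}\lambda^j$ near $L_j$. It shows that $(\phi^{j+1})^{-1}\phi^j$ can be approximated on $L_j$ by endpoints $\alpha_1$ of global holomorphic deformations $\alpha$. Replacing $\lambda^{j+1}$ by $\lambda^{j+1}\alpha$, successively for $j=1,2,\dots$, we make $\phi^{j+1}$ as close to $\phi^j$ on $L_j$ as we wish. Then the $\phi^j$ converge to a real holomorphic solution.

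(iii) ⇒ (ii). In local coordinates centered at $x$ and $\phi(x)$, the equation $F(z)=g\cdot H(z)$ is holomorphic in $(z,g)$. The Taylor series of $\phi$ in $z,\bar z$ solves it formally, and still does so after we set $\bar z=0$. By Artin's theorem [Ar], a formal solution of analytic equations agrees to any given order with a convergent one. So there is a holomorphic solution with value $\phi(x)$ at $x$. ∎

*Proof of Corollary 2.5.* The automorphisms in question are determined by their values on a basis of $\mathbb A$. They are therefore the real holomorphic, respectively real smooth, maps $D\to\operatorname{Aut}(\mathbb A_{\mathbb C})$. Apply Theorem 2.4 with $V=\mathbb A_{\mathbb C}^k$. ∎

For Theorem 2.6 we need a criterion for the existence of tame solutions in one variable.

**Proposition 9.1.** *In Theorem 2.4, let $X=D$ be a symmetric open subset of $\mathbb C$, and let $G$ and its action be algebraic. Assume:*

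*(a) There is a holomorphic solution near each point, and a real one near each real point.*

*(b) For $z$ outside a closed discrete set, the stabilizer of $H(z)$ is connected. If $z$ is real, so is its group of real points.*

*Then there is a real holomorphic solution on $D$.*

*Proof.* A morphism of complex varieties is a topological fiber bundle over a dense Zariski open subset of the target [Ve]. Apply this to the family of stabilizers over the Zariski closure of the image under $H$ of each component of $D$. Together with (a), it shows that
$$\{(z,g):F(z)=g\cdot H(z)\}\to D$$
is a fiber bundle outside a symmetric closed discrete set $\Sigma$.

Enlarge $\Sigma$ so that (b) holds off $\Sigma$ and $\xi\mapsto\xi\cdot H(z)$ has locally constant rank there. For $z\notin\Sigma$ the stabilizer is then generated by exponentials of values of sections of $\mathcal L$. So every continuous solution is tame at $z$. For real $z\notin\Sigma$, the real stabilizer is generated in the same way by real sections.

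Choose a real holomorphic solution near the union of a symmetric, locally finite family of small disjoint closed discs around the points of $\Sigma$. Extend it continuously along $D\cap\mathbb R$. This is possible because two local real solutions differ, at a real point outside $\Sigma$, by a product of exponentials of real sections of $\mathcal L$. Cutting off these sections joins the two solutions.

Remove the open discs from $D\cap\{\operatorname{Im}z\ge0\}$. What remains is a surface with boundary having no compact component. It deformation retracts onto a one-dimensional complex containing its boundary. Since the fibers are connected, the solution extends from the boundary to this complex, and then to the surface. Reflection gives a real tame solution on $D$, and Theorem 2.4 applies. ∎

*Proof of Theorem 2.6.* (ii) ⇒ (i). For these $m$, the algebra $\mathbb A=\mathbb R_m$ is a product of matrix algebras over $\mathbb C$ or $\mathbb H$. Let $G=\mathbb A_{\mathbb C}^\times$ act by conjugation. We check the hypotheses of Proposition 9.1.

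Let $u=u'+iu''$ be an invertible solution of $Fu=uH$ near a real point $x$, with $u',u''$ real. Every $u'+\tau u''$ solves this linear equation. The determinant of its value at $x$, in the regular representation, is a polynomial in $\tau$ which is nonzero at $\tau=i$. So it is nonzero at some real $\tau$. This gives (a).

The stabilizer of $H(z)$ is the unit group of a complex algebra, hence connected. For real $z$, its real points are the units of the commutant of $H(z)$ in $\mathbb A$. By the complex and quaternionic Jordan normal forms, this commutant modulo its radical is a product of matrix algebras over $\mathbb C$ and $\mathbb H$. Its unit group is therefore connected. This gives (b).

(i) ⇒ (ii). For the other $m\ge1$, the algebra $\mathbb R_m$ is $M_k(\mathbb R)$ or $M_k(\mathbb R)^2$ with $k\ge8$. Extend the matrices of Example 2.7 by zero blocks, and by zero in the second factor if there is one. The resulting stem functions are locally conjugate.

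The $2\times2$ blocks are invertible for $z\ne\pm1$. Hence, in the first factor, every holomorphic solution of $Fu=uH$ is block diagonal. By Example 2.7 no real solution is invertible everywhere. ∎
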